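\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}
\title[Embeddability of $S_2^m$ into $S_p^n$]{Isometric and Almost Isometric Embeddability of $S_2^m$ into $S_p^n$}
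\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B07, 46L51}

\begin{document}

\begin{abstract}
We study how large a Hilbertian subspace of the Schatten class $\Sp_p^n$ can be. The main case is that of an even exponent $p\ge4$, where the $p$-th power of the norm is a polynomial and arguments based on singularities do not apply. We prove that an isometric copy of $\ell_2^d(\C)$ forces $d\le\sqrt{p-2}\,n$. Thus a single row is optimal up to a constant, although $\Sp_p^n$ has almost Euclidean subspaces of dimension of order $n^{1+2/p}$. This determines the order of the answer to the Hilbertian dimension problem of Chattopadhyay, Pradhan, and Skripka. For every $p\ne2$ the linear bound survives a polynomially small distortion. For $p=4$ we find the optimal form of Dvoretzky's theorem for all $0\le\eps\le1$: the largest $(1+\eps)$-Euclidean subspace has dimension of order $n+\min\{\eps^2n^2,\eps^{1/2}n^{3/2}\}$. The exact isometric constant is obtained only for large even $p$.
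\end{abstract}

\maketitle

\section{Introduction and principal results}

Dvoretzky's theorem supplies almost Euclidean subspaces in every normed space of large dimension. Exactly Euclidean subspaces are much rarer. In the commutative scale, $\ell_p^N$ with $1\le p<\infty$ can contain a Euclidean plane only if $p$ is an even integer. For even $p$, isometric embeddings correspond to cubature formulas and exist in every dimension \cite{LV,Reznick}. They can be as efficient as random ones: the almost Euclidean subspaces of $\ell_4^N$ have dimension at most of order $\sqrt N$, and this order is attained isometrically \cite{Konig}. We show that matrix spaces behave differently.

Write $\Sp_p^n$ for the complex $n\times n$ matrices with $\norm{A}_p^p=\Tr|A|^p$, where $0<p<\infty$. The operator norm is $\norm{\cdot}_\op$, and $|x|$ is the norm of $x\in\ell_2^d=\ell_2^d(\C)$. Inner products are linear in the first variable. For $0\le\eps\le1$, an \emph{$\eps$-embedding} is a complex-linear map $T:\ell_2^d\to\Sp_p^n$ such that
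\[
 |x|\le\norm{T(x)}_p\le(1+\eps)|x|\qquad(x\in\ell_2^d).
\]
Let $h_p(n,\eps)$ be the largest $d$ for which an $\eps$-embedding exists. Placing a vector in the first row of a matrix gives $h_p(n,0)\ge n$. Positive constants $c_p,C_p$ depend only on $p$, while $c,C$ are absolute; they may change from line to line.

Isometric embeddings of $\Sp_q^m$ into $\Sp_p^n$ were studied in \cite{CHPPR,CHPR} and surveyed in \cite{CPS}. Xu, Zhang, and Liu \cite{XZL} proved that, for $m\ge2$ and finite $n$ and $p$, such an embedding requires $q=p$ or $q=2$. They left open the Hilbertian case, Problem~3.1(i) of \cite{CPS}. Since $\Sp_2^m=\ell_2^{m^2}$, a row embeds $\Sp_2^m$ into $\Sp_p^{m^2}$, and the question is whether a smaller target suffices.

There is a large gap to fill. Figiel, Lindenstrauss, and Milman \cite{FLM} showed that $h_p(n,1)$ has order $n^2$ for $1\le p\le2$ and order $n^{1+2/p}$ for $p>2$. By Gordon's form of Dvoretzky's theorem \cite{Gordon}, distortion $1+\eps$ costs at most a factor of order $\eps^2$ in the dimension. These subspaces underlie the counterexamples to additivity in quantum information theory \cite{ASW1,ASW2}. The commutative theory suggests that for even $p$ some of this superlinear dimension might be attained isometrically. It is not.

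\begin{theorem}\label{thm:main}
Let $p\ge4$ be an even integer. If $\ell_2^d$ embeds isometrically into $\Sp_p^n$, then
\[
 d\Bigl(d+\frac p2-2\Bigr)\le(p-2)n^2 .
\]
Consequently $n\le h_p(n,0)\le\sqrt{p-2}\,n$. If moreover $p>n^6$, then $h_p(n,0)=n$.
\end{theorem}

\noindent
For even $p$, this answers Problem~3.1(i) of \cite{CPS} negatively whenever $n<m^2/\sqrt{p-2}$.

The obstruction is stable, and in this form it holds for every exponent other than two.

\begin{theorem}\label{thm:stable}
Let $0<p<\infty$, $p\ne2$. Put $\theta_p=4/(p-2)$ if $p$ is an even integer, and $\theta_p=1/(p+1)$ otherwise. For all $n\ge1$ and $0\le\eps\le1$,
\begin{equation}\label{eq:stable}
 h_p(n,\eps)\le C_p\bigl(n+\eps^{\theta_p}n^2\bigr).
\end{equation}
If $p>2$ is not an even integer, then also
\begin{equation}\label{eq:stable2}
 h_p(n,\eps)\le 2n+C_p\,\eps^{2\theta_p/p}\,n^{1+2/p}.
\end{equation}
\end{theorem}

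In particular, $h_p(n,\eps)$ has order $n$ throughout $0\le\eps\le n^{-1/\theta_p}$. For $p=4$ we can describe the whole transition from rows to the subspaces of \cite{FLM}.

\begin{theorem}\label{thm:four}
For all $n\ge1$ and $0\le\eps\le1$,
\[
 c\bigl(n+\min\{\eps^2n^2,\eps^{1/2}n^{3/2}\}\bigr)
 \le h_4(n,\eps)\le
 C\bigl(n+\min\{\eps^2n^2,\eps^{1/2}n^{3/2}\}\bigr).
\]
\end{theorem}

Thus, in every regime, either a row or a Gaussian subspace is optimal up to a constant. The upper bound applies to all subspaces, and not only to random ones. Bounds of a similar shape hold for random sections of subspaces of $L_p$ \cite{PV}. In $\ell_4^N$, however, they are not optimal, because of the isometric embeddings mentioned above. For obstructions to almost isometric embeddings into $\ell_p^N$ with $p$ not even, see \cite{BLM,Li}.

The proof for $p=2k$ is a rank argument. The polarization of $\norm{T(x)}_p^p$ is an average of traces of cyclic words in which holomorphic and antiholomorphic letters alternate. Single out one antiholomorphic letter and all but one of the holomorphic letters. In every word, two of the chosen letters are neighbors, and their product lies in a space of dimension only $n^2$. The corresponding form for $|x|^p$ is positive definite. Comparing ranks of forms in this way is the classical method of catalecticants, or partial derivatives; see \cite{Reznick} for sums of powers and \cite{NW} for matrix products. The point here is the choice of letters.

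For the other exponents we start from the idea in \cite{XZL} of averaging a trace power near a drop in rank. Hein\"avaara's tracial joint spectral measure \cite{Heinavaara} provides the positivity needed to make it quantitative.

\paragraph{Scope of the answers.}
We do not decide whether $h_p(n,0)=n$ for even $p$ with $4\le p\le n^6$; there the factor $\sqrt{p-2}$ remains. The dependence on $\eps$ is shown to be optimal only for $p=4$. When $p$ is not even, our concern is stability, and we have not optimized the linear term.

\section{A flattening of the trace power}\label{sec:flat}

In this section $p=2k$ with $k\ge2$, and $H=\ell_2^d$. A \emph{$(k,k)$-form} on $H$ is a function $\gamma(x_1,\ldots,x_k;y_1,\ldots,y_k)$ that is symmetric and linear in the $x_i$, and symmetric and conjugate-linear in the $y_i$. We write $\gamma[x]$ for its value when all arguments equal $x$. For a linear map $T:H\to M_n(\C)$, define
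\begin{align*}
 \beta_T(x_1,\ldots,x_k;y_1,\ldots,y_k)
 &=\frac1{k!^2}\sum_{\sigma,\tau}
 \Tr\bigl(T(y_{\tau(1)})^*T(x_{\sigma(1)})\cdots T(y_{\tau(k)})^*T(x_{\sigma(k)})\bigr),\\
 \beta_0(x_1,\ldots,x_k;y_1,\ldots,y_k)
 &=\frac1{k!}\sum_{\sigma}\prod_{i=1}^k\ip{x_{\sigma(i)}}{y_i},
\end{align*}
where $\sigma,\tau$ run over the permutations of $\{1,\ldots,k\}$. Then $\beta_T[x]=\norm{T(x)}_p^p$ and $\beta_0[x]=|x|^p$.

\begin{lemma}\label{lem:polar}
Let $\gamma$ be a $(k,k)$-form with $|\gamma[x]|\le\eta|x|^{2k}$ for all $x$. Then
\[
 |\gamma(x_1,\ldots,x_k;y_1,\ldots,y_k)|\le K_k\,\eta\prod_{i=1}^k|x_i||y_i|,
 \qquad K_k=\frac{(2k)^{2k}}{k!^2}.
\]
\end{lemma}

\begin{proof}
We may take all the arguments to be unit vectors. For unimodular $\omega_1,\ldots,\omega_{2k}$, put $w=\sum_{i\le k}(\omega_ix_i+\omega_{k+i}y_i)$, so that $|w|\le2k$. The Fourier coefficient of $\omega_1\cdots\omega_k\bar\omega_{k+1}\cdots\bar\omega_{2k}$ in $\gamma[w]$ is $k!^2\gamma(x_1,\ldots,x_k;y_1,\ldots,y_k)$. Its modulus is at most $\eta(2k)^{2k}$.
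\end{proof}

Fix a subspace $F\subset H$ of dimension $s\ge1$, and let $\bar H$ be the conjugate Hilbert space. A $(k,k)$-form $\gamma$ induces a sesquilinear form $\tilde\gamma$ on $\bar H\otimes F^{\otimes(k-1)}$ by
\[
 \tilde\gamma(\bar y\otimes u_1\otimes\cdots\otimes u_{k-1},\
 \bar x\otimes v_1\otimes\cdots\otimes v_{k-1})
 =\gamma(u_1,\ldots,u_{k-1},x;v_1,\ldots,v_{k-1},y).
\]
We use it on the subspace $\WW=\bar H\otimes\Sym^{k-1}F$, which is spanned by the vectors $\bar y\otimes u^{\otimes(k-1)}$.

\begin{lemma}\label{lem:flat}
The following assertions hold.
\begin{enumerate}
\item For every $w\in\WW$, one has $\tilde\beta_0(w,w)\ge\norm{w}^2/k$.
\item There is a subspace $\WW_0\subset\WW$ such that $\tilde\beta_T(w,w')=0$ for all $w\in\WW_0$ and $w'\in\WW$, and
\[
 \dim\WW_0\ge\binom{s+k-2}{k-1}\Bigl(d-\frac{(p-2)n^2}{s+k-2}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w=\bar y\otimes u^{\otimes(k-1)}$ and $w'=\bar x\otimes v^{\otimes(k-1)}$. Let $\kappa:\WW\to\Sym^{k-2}F$ be the contraction of the first two tensor factors, so that $\kappa w=\ip uy\,u^{\otimes(k-2)}$. Then
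\begin{align}\label{eq:betazero}
 k\,\tilde\beta_0(w,w')
 &=\ip xy\ip uv^{k-1}+(k-1)\ip uy\ip xv\ip uv^{k-2}\notag\\
 &=\ip w{w'}+(k-1)\ip{\kappa w}{\kappa w'}.
\end{align}
The last expression is sesquilinear, so the identity extends to all $w,w'\in\WW$. This proves (1).

For (2), write $X,Y,U,V$ for the images of $x,y,u,v$ under $T$. By cyclicity, $Y^*$ may be put first in every trace. There remain $k$ positions for $X$, and
\[
 k\,\tilde\beta_T(w,w')
 =\Tr\bigl(Y^*X(V^*U)^{k-1}\bigr)
 +\sum_{j=0}^{k-2}\Tr\bigl(Y^*U(V^*U)^jV^*X(V^*U)^{k-2-j}\bigr).
\]
In the first trace, move the last factor $U$ to the front. We obtain
\begin{equation}\label{eq:factor}
 k\,\tilde\beta_T(w,w')=\Tr\bigl(Y^*U\,R_1(u)\bigr)+\Tr\bigl(UY^*R_2(u)\bigr),
\end{equation}
where
\[
 R_1(u)=\sum_{j=0}^{k-2}(V^*U)^jV^*X(V^*U)^{k-2-j},
 \qquad R_2(u)=X(V^*U)^{k-2}V^*.
\]
For fixed $x$ and $v$, both are homogeneous holomorphic polynomials of degree $k-2$ in $u$. Hence they are linear functions of $u^{\otimes(k-2)}$.

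Define a linear map $\Psi:\WW\to(M_n\oplus M_n)\otimes\Sym^{k-2}F$ by
\[
 \Psi(\bar y\otimes u^{\otimes(k-1)})=\bigl(T(y)^*T(u),\,T(u)T(y)^*\bigr)\otimes u^{\otimes(k-2)}.
\]
It is well defined, being the restriction of a linear map that acts on the first two factors of $\bar H\otimes F^{\otimes(k-1)}$. By \eqref{eq:factor}, the functional $\tilde\beta_T(\cdot,w')$ factors through $\Psi$ for each spanning vector $w'$. Thus $\WW_0=\ker\Psi$ has the required vanishing property. Finally,
\[
 \dim\WW_0\ge d\binom{s+k-2}{k-1}-2n^2\binom{s+k-3}{k-2},
 \qquad
 \binom{s+k-3}{k-2}=\frac{k-1}{s+k-2}\binom{s+k-2}{k-1},
\]
and $2(k-1)=p-2$.
\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that $\bigl|\norm{T(x)}_p^p-|x|^p\bigr|\le\eta|x|^p$ for all $x\in\ell_2^d$. Then, for every integer $1\le s\le d$,
\begin{equation}\label{eq:rank}
 \binom{s+k-2}{k-1}\Bigl(1-\frac{(p-2)n^2}{d(s+k-2)}\Bigr)\le(kK_k\eta)^2s^{2k-2}.
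\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma=\beta_T-\beta_0$, and let $\Gamma$ be the Hilbert--Schmidt norm of $\tilde\gamma$ on $\bar H\otimes F^{\otimes(k-1)}$. Lemma~\ref{lem:flat} gives $\tilde\gamma(w,w)\le-1/k$ for every unit vector $w\in\WW_0$. Therefore
\[
 \Gamma^2\ge k^{-2}\dim\WW_0 .
\]
Now choose an orthonormal basis of $F$. The matrix of $\tilde\gamma$ splits into $s^{2k-2}$ blocks of size $d\times d$, one for each choice of basis vectors $u_1,\ldots,u_{k-1},v_1,\ldots,v_{k-1}$. Each block has operator norm at most $K_k\eta$, by Lemma~\ref{lem:polar}. Hence
\[
 \Gamma^2\le s^{2k-2}d\,(K_k\eta)^2 .
\]
Compare the two estimates and divide by $d$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Take $\eta=0$ and $s=d$ in \eqref{eq:rank}. This gives $d(d+k-2)\le(p-2)n^2$. The assertion for $p>n^6$ is proved in Section~\ref{sec:large}.
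\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable} for even $p$]
An $\eps$-embedding satisfies the hypothesis of Proposition~\ref{prop:rank} with $\eta=(1+\eps)^p-1\le C_p\eps$. We may assume that $d^2\ge2(p-2)n^2$. Choose
\[
 s=\lceil2(p-2)n^2/d\rceil .
\]
Then $s\le d$. Since $T$ is injective, $d\le n^2$, and so $s\le4(p-2)n^2/d$. The left-hand side of \eqref{eq:rank} is at least $s^{k-1}/(2(k-1)!)$. It follows that $\eps^2\ge c_ps^{1-k}$, and therefore
\begin{equation}\label{eq:evenlower}
 \eps\ge c_p\Bigl(\frac d{n^2}\Bigr)^{(k-1)/2}
 \qquad\text{whenever }d^2\ge2(p-2)n^2 .
\end{equation}
Since $2/(k-1)=\theta_p$, this proves \eqref{eq:stable}.
\end{proof}

\begin{remark}
If $T$ takes values in a $*$-subalgebra $\mathcal M$ of $M_n$, the proof allows $n^2$ to be replaced by $\dim\mathcal M$. For $p=4$ it gives $\dim\mathcal M\ge d^2/2$. This order is attained both by the row in $M_d$ and by the commutative embeddings of \cite{Konig}.

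Complex linearity is what makes the letters alternate. Over the real field the inequality of Theorem~\ref{thm:main} is false. Indeed, the traceless symmetric $3\times3$ matrices form a real space of dimension five on which $\Tr X^4=\frac12(\Tr X^2)^2$, and $5^2>2\cdot3^2$.
\end{remark}

\section{The Dvoretzky dimension of $\Sp_4^n$}\label{sec:four}

For $p=4$, estimate \eqref{eq:evenlower} gives $\eps\ge c\sqrt d/n$ when $d\ge2n$. A second obstruction comes from the fact that the flattening is now positive semidefinite.

Take $F=H$, and identify $\WW=\bar H\otimes H$ with $M_d$ by $\bar y\otimes x\mapsto xy^*$. Define linear maps $\Phi_1,\Phi_2:M_d\to M_n$ by
\[
 \Phi_1(xy^*)=T(y)^*T(x),\qquad \Phi_2(xy^*)=T(x)T(y)^* .
\]
For $k=2$, formulas \eqref{eq:factor} and \eqref{eq:betazero} become
\[
 2\tilde\beta_T(Z,Z)=\norm{\Phi_1(Z)}_2^2+\norm{\Phi_2(Z)}_2^2,
 \qquad
 2\tilde\beta_0(Z,Z)=\norm{Z}_2^2+|\Tr Z|^2 .
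\]
Suppose that $T$ is an $\eps$-embedding. We may use $\eta=15\eps$ in Lemma~\ref{lem:polar}, and $K_2=64$. A singular value decomposition of $Z$ then yields
\begin{equation}\label{eq:quartic}
 \norm{\Phi_1(Z)}_2^2+\norm{\Phi_2(Z)}_2^2
 \le\norm{Z}_2^2+|\Tr Z|^2+C\eps\norm{Z}_1^2 .
\end{equation}

\begin{proposition}\label{prop:spike}
If $T:\ell_2^d\to\Sp_4^n$ is an $\eps$-embedding and $d\ge4n$, then $\eps\ge c\,d^2/n^3$.
\end{proposition}

\begin{proof}
Let $g$ be a standard complex Gaussian vector in $\C^d$. Wick's formula gives
\[
 \norm{\Phi_1(I)}_2^2+\norm{\Phi_2(I)}_2^2=\E\norm{T(g)}_4^4\ge\E|g|^4\ge d^2 .
\]
Replacing $T(x)$ by its transpose interchanges the two terms on the left. We may therefore assume that $\norm{\Phi_1(I)}_2^2\ge d^2/2$. The matrix $\Phi_1(I)$ is positive semidefinite, so there is a unit vector $\xi\in\C^n$ with
\[
 \lambda:=\ip{\Phi_1(I)\xi}{\xi}\ge\frac d{\sqrt{2n}} .
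\]
The linear map $x\mapsto T(x)\xi$ has rank at most $n$. Choose an orthogonal projection $P$ of rank $n$ on $\C^d$ such that this map vanishes on $\ker P$. Since $\ip{\Phi_1(xx^*)\xi}{\xi}=|T(x)\xi|^2$, we have $\ip{\Phi_1(P)\xi}{\xi}=\lambda$.

Put $Z=P/n-I/d$. Then $\Tr Z=0$, $\norm{Z}_1\le2$, and $\norm{Z}_2^2\le1/n$. Moreover,
\[
 \norm{\Phi_1(Z)}_2\ge\ip{\Phi_1(Z)\xi}{\xi}
 =\lambda\Bigl(\frac1n-\frac1d\Bigr)\ge\frac{d/n-1}{\sqrt{2n}} .
\]
Substituting in \eqref{eq:quartic} and using $d\ge4n$, we find
\[
 4C\eps\ge\frac1n\Bigl(\frac{(d/n-1)^2}{2}-1\Bigr)\ge\frac7{32}\,\frac{d^2}{n^3}.\qedhere
\]
\end{proof}

Both obstructions are matched by Gaussian subspaces. The argument is the standard one by moments and nets; compare \cite{ASW2,PV}.

\begin{proposition}\label{prop:random}
For all $d,n\ge1$, there is a linear map $T:\ell_2^d\to\Sp_4^n$ such that
\[
 \bigl|\norm{T(x)}_4^4-|x|^4\bigr|\le C\Bigl(\frac{\sqrt d}n+\frac{d^2}{n^3}\Bigr)|x|^4
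 \qquad(x\in\ell_2^d).
\]
\end{proposition}

\begin{proof}
Let $G$ be an $n\times n$ matrix of independent standard complex Gaussians. We use the Maurey--Pisier inequality \cite[Theorem 2.2]{Pisier}: for locally Lipschitz real $f$ and $r\ge2$,
\[
 \norm{f(G)-\E f(G)}_{L_r}\le C\sqrt r\,\bigl\lVert\,\norm{\nabla f(G)}_2\,\bigr\rVert_{L_r}.
\]
The function $\norm{\cdot}_6$ is $1$-Lipschitz for the Hilbert--Schmidt norm, and $\E\norm{G}_6\le n^{1/6}\E\norm{G}_\op\le Cn^{2/3}$. Hence the $L_{3r}$ norm of $\norm{G}_6$ is at most $C(n^{2/3}+\sqrt r)$. The function $f(G)=\norm{G}_4^4$ has mean $2n^3$. Its gradient is $4GG^*G$, whose Hilbert--Schmidt norm is $4\norm{G}_6^3$. Consequently
\begin{equation}\label{eq:moments}
 \bigl\lVert\,\norm{G}_4^4-2n^3\bigr\rVert_{L_r}\le C\bigl(\sqrt r\,n^2+r^2\bigr).
\end{equation}

Take independent copies $G_1,\ldots,G_d$ of $G$, and put $T_0(x)=\sum_jx_jG_j$. For a unit vector $x$, the matrix $T_0(x)$ is distributed as $G$. Let $\gamma=\beta_{T_0}-2n^3\beta_0$, and let $\mathcal N$ be a $\frac1{512}$-net of the unit sphere with at most $1025^{2d}$ points. Estimate \eqref{eq:moments} with $r=2d$ gives
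\[
 \E\max_{x\in\mathcal N}|\gamma[x]|\le1025\,C\bigl(\sqrt{2d}\,n^2+4d^2\bigr).
\]
Let $M$ be the maximum of $|\gamma[x]|$ on the whole sphere. By Lemma~\ref{lem:polar}, $|\gamma[x]-\gamma[x']|\le4\cdot64\,M|x-x'|$ for unit vectors $x,x'$. Thus $M\le2\max_{\mathcal N}|\gamma[x]|$. Choose a realization for which $M$ does not exceed its mean, and set $T=(2n^3)^{-1/4}T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that an $\eps$-embedding exists and $d\ge4n$. Then \eqref{eq:evenlower} gives $d\le C\eps^2n^2$, and Proposition~\ref{prop:spike} gives $d\le C\eps^{1/2}n^{3/2}$. This proves the upper bound.

Conversely, let $d\le c\min\{\eps^2n^2,\eps^{1/2}n^{3/2}\}$ with $c$ small. The relative error in Proposition~\ref{prop:random} is then at most $\eps/2$. Since $(1+\eps/2)/(1-\eps/2)\le(1+\eps)^4$, a multiple of that map is an $\eps$-embedding. Together with $h_4(n,\eps)\ge n$, this proves the lower bound.
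\end{proof}

\section{Elliptic means at a rank drop}\label{sec:elliptic}

Throughout this section $p>0$ is not an even integer. Let $A,B\in M_n(\C)$. By Hein\"avaara's theorem \cite[Theorem 1.3 and the proof of Corollary 1.4]{Heinavaara}, there is a positive measure $\mu$ on $\R^2$ such that
\begin{equation}\label{eq:heinavaara}
 \norm{xA+yB}_p^p=\int_{\R^2}|xa+yb|^p\dd\mu(a,b)\qquad(x,y\in\R).
\end{equation}
Let $P_0$ and $Q_0$ be the orthogonal projections onto $\ker A$ and $\ker A^*$. A drop in rank at $A$ places mass on the line $a=0$. For generic Hermitian pencils this is part of the explicit formula for $\mu$ in \cite{Heinavaara}. We need it without a genericity assumption.

\begin{lemma}\label{lem:atom}
One has $\displaystyle\int_{\{a=0\}}|b|^p\dd\mu=\norm{Q_0BP_0}_p^p$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor p\rfloor$. The function $|t|^p$ is not a polynomial on $\R$. Hence there is a finitely supported signed measure $\psi$ on $\R$ that annihilates the polynomials of degree at most $\ell$ and satisfies $\int|t|^p\dd\psi=1$. We compute in two ways the limit as $s\downarrow0$ of
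\[
 J(s)=s^{-p}\int\norm{A+stB}_p^p\dd\psi(t).
\]

For a matrix $X$, write $\hat X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. By Rellich's theorem \cite[Chapter II]{Kato}, the eigenvalues $\lambda_j(t)$ of $\hat A+t\hat B$ can be chosen real-analytic near zero. The derivatives at zero of the branches with $\lambda_j(0)=0$ are the eigenvalues of the compression of $\hat B$ to $\ker\hat A$. The nonzero ones among them are the nonzero singular values of $Q_0BP_0$, taken with both signs. For the other branches, $|\lambda_j(t)|^p$ is analytic near zero. Therefore
\[
 \norm{A+tB}_p^p=\frac12\sum_j|\lambda_j(t)|^p=\pi(t)+\norm{Q_0BP_0}_p^p\,|t|^p+o(|t|^p),
\]
where $\pi$ is a polynomial of degree at most $\ell$. It follows that $J(s)\to\norm{Q_0BP_0}_p^p$.

On the other hand, put $K(u)=\int|u+t|^p\dd\psi(t)$. This function is continuous and $K(0)=1$. Taylor's formula gives $K(u)=O(|u|^{p-\ell-1})$ at infinity, so $K$ is bounded and tends to zero there. By \eqref{eq:heinavaara} and dominated convergence,
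\[
 J(s)=\int_{\{b\ne0\}}|b|^pK\Bigl(\frac a{sb}\Bigr)\dd\mu\longrightarrow\int_{\{a=0\}}|b|^p\dd\mu .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $0\le\eta\le2^p$, and suppose that
\[
 \bigl|\norm{xA+yB}_p^p-(x^2+y^2)^{p/2}\bigr|\le\eta\,(x^2+y^2)^{p/2}\qquad(x,y\in\R).
\]
Then $\norm{Q_0BP_0}_p^p\le C_p\,\eta^{1/(p+1)}$.
\end{proposition}

\begin{proof}
For $0\le\lambda\le1$, consider the means over an ellipse
\begin{align*}
 g(\lambda)&=\frac1{2\pi}\int_0^{2\pi}\bigl\lVert\cos\theta\,A+\sqrt\lambda\sin\theta\,B\bigr\rVert_p^p\dd\theta,\\
 g_0(\lambda)&=\frac1{2\pi}\int_0^{2\pi}(\cos^2\theta+\lambda\sin^2\theta)^{p/2}\dd\theta .
\end{align*}
The hypothesis gives $|g-g_0|\le\eta$. By \eqref{eq:heinavaara},
\[
 g(\lambda)=\rho_p\int(a^2+\lambda b^2)^{p/2}\dd\mu,
 \qquad \rho_p=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^p\dd\theta .
\]

Put $N=\lceil p/2\rceil+1$ and $\phi(u)=\sum_{j=0}^N(-1)^{N-j}\binom Nj(u+j)^{p/2}$ for $u\ge0$. For $u>0$,
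\[
 \phi(u)=\alpha\int_{[0,1]^N}(u+t_1+\cdots+t_N)^{p/2-N}\dd t,
 \qquad \alpha=\prod_{j=0}^{N-1}\Bigl(\frac p2-j\Bigr).
\]
Here $\alpha\ne0$, because $p$ is not an even integer. Thus $\phi$ has constant sign and $|\phi|$ is decreasing. By continuity, $\phi(0)\ne0$. Since $p/2-N\le-1$, we also have $|\phi(u)|\le C_p/(1+u)$.

For $0<\delta\le1/N$, write $\Delta f=\sum_{j=0}^N(-1)^{N-j}\binom Njf(j\delta)$. The constant sign of $\phi$ and Lemma~\ref{lem:atom} give
\[
 |\Delta g|=\rho_p\,\delta^{p/2}\int_{\{b\ne0\}}|b|^p\,\Bigl|\phi\Bigl(\frac{a^2}{\delta b^2}\Bigr)\Bigr|\dd\mu
 \ge c_p\,\delta^{p/2}\norm{Q_0BP_0}_p^p .
\]
The same calculation for $g_0$, with the decay of $\phi$, gives
\[
 |\Delta g_0|\le C_p\,\delta^{p/2}\int_0^{2\pi}\frac{\delta}{\delta+\cos^2\theta}\dd\theta\le C_p\,\delta^{(p+1)/2}.
\]
Since $|\Delta g-\Delta g_0|\le2^N\eta$, we conclude that
\[
 \norm{Q_0BP_0}_p^p\le C_p\bigl(\delta^{1/2}+\eta\,\delta^{-p/2}\bigr).
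\]
Take $\delta=N^{-1}(2^{-p}\eta)^{2/(p+1)}$ if $\eta>0$, and let $\delta\downarrow0$ if $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable} for the remaining exponents]
Let $T:\ell_2^d\to\Sp_p^n$ be an $\eps$-embedding with $d>2n$. Let $r\ge1$ be an integer with $2rn<d$. Since $d\le n^2$, we have $r<n$. Fix a unit vector $v$ and put $B=T(v)$. Let $P$ and $Q$ project onto $r$ leading right and left singular vectors of $B$, so that $QBP$ has singular values $s_1(B),\ldots,s_r(B)$.

The conditions
\[
 T(u)P=0,\qquad QT(u)=0,\qquad \ip uv=0
\]
amount to at most $2rn-r^2+1<d$ linear equations in $u$. Choose a unit solution and put $A=T(u)$. Then $P\le P_0$ and $Q\le Q_0$. Proposition~\ref{prop:elliptic} applies with $\eta=(1+\eps)^p-1$ and yields
\begin{equation}\label{eq:leading}
 \sum_{j=1}^rs_j(T(v))^p\le\norm{Q_0BP_0}_p^p\le C_p\,\eps^{1/(p+1)}
 \qquad(|v|=1).
\end{equation}
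The left-hand side is at least $(r/n)\norm{T(v)}_p^p\ge r/n$. The choice $r=\lceil d/(2n)\rceil-1$ is admissible and satisfies $r\ge d/(4n)$. This proves \eqref{eq:stable}.

For \eqref{eq:stable2}, put $L=\max_{|v|=1}\norm{T(v)}_\op$, and let $g$ be a standard complex Gaussian vector in $\C^d$. For unit vectors $\xi,\zeta\in\C^n$, the variable $\ip{T(g)\xi}{\zeta}$ is Gaussian with variance at most $L^2$. Taking $\xi$ and $\zeta$ in a $\frac14$-net with at most $9^{2n}$ points gives $\E\norm{T(g)}_\op\le CL\sqrt n$. Hence
\[
 c\sqrt d\le\E|g|\le\E\norm{T(g)}_p\le n^{1/p}\,\E\norm{T(g)}_\op\le CL\,n^{1/2+1/p}.
\]
By \eqref{eq:leading} with $r=1$, we have $L^p\le C_p\eps^{\theta_p}$. Combining the two estimates proves \eqref{eq:stable2}.
\end{proof}

\section{Large even exponents}\label{sec:large}

When $p$ is large compared with $n$, an isometry must have constant singular values. We use the following theorem of Brownawell and Masser \cite[Theorem B]{BM}. Let $X$ be a compact Riemann surface of genus $g$, and let $f_1,\ldots,f_s$, $s\ge3$, be meromorphic functions whose zeros and poles lie in a finite set $S$. Suppose that $f_1+\cdots+f_s=0$ and that no proper nonempty subsum vanishes. Then the projective height of $(f_1:\cdots:f_s)$, and hence the degree of $f_1/f_2$, is at most
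\begin{equation}\label{eq:BM}
 \binom{s-1}2\bigl(|S|+\max\{0,2g-2\}\bigr).
\end{equation}

\begin{lemma}\label{lem:constant}
Let $n\ge2$ and $p=2k>n^6$. If $T:\ell_2^d\to\Sp_p^n$ is an isometry, then the singular values of $T(x)$ are the same for all unit vectors $x$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:polar} gives $\Tr(T(y)^*T(x))^k=\ip xy^k$ for all $x,y$. Fix a unit vector $y$ and a vector $v\perp y$. The range of $T(y)^*T(y+zv)$ lies in that of $T(y)^*$. Let $M(z)$ be its restriction to the latter space. Then $M(0)$ is positive definite and $\Tr M(z)^k=1$.

Let $L$ be the splitting field over $\C(z)$ of the characteristic polynomial of $M(z)$. Let $D=[L:\C(z)]$, and let $X$ be the Riemann surface of $L$. The eigenvalues $u_j\in L$ satisfy $\sum_ju_j^k=1$, and they take positive values at each point above $z=0$. We claim that they are constant.

Suppose otherwise, and collect the proportional terms in this relation. Two proportional eigenvalues have a positive ratio, so no nonconstant group cancels. A minimal vanishing subsum therefore has the form $\sum_{i=1}^sc_iw_i^k=0$. Here $c_i\ne0$, and the $w_i$ are pairwise nonproportional members of $\{1,u_1,u_2,\ldots\}$. It follows that $3\le s\le n+1$.

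The zeros and poles of the $u_j$ lie above infinity and the roots of $\det M(z)$. We may thus take $|S|\le(n+1)D$. Since $u_j=O(|z|)$ at infinity, the discriminant of the distinct eigenvalues has degree at most $n(n-1)$. So there are at most $n^2-n+1$ branch values, and the Riemann--Hurwitz formula gives $2g-2\le(n^2-n-1)D$. Also,
\[
 \deg(w_1/w_2)=[L:\C(w_1/w_2)]\ge[L:\C(z,w_1,w_2)]\ge D/n^2 .
\]
Now \eqref{eq:BM} yields $kD/n^2\le\binom n2n^2D$. This forces $p\le n^6$, a contradiction, and proves the claim.

Let $e_j$ denote the $j$-th elementary symmetric function of the eigenvalues of a matrix. The claim and homogeneity give
\[
 e_j\bigl(T(y)^*T(x)\bigr)=e_j\bigl(T(y)^*T(y)\bigr)\ip xy^j\qquad(|y|=1).
\]
For nonorthogonal unit vectors $x,y$, interchange $x$ and $y$ and take complex conjugates. This shows that $e_j(T(x)^*T(x))=e_j(T(y)^*T(y))$. The assertion follows by continuity.
\end{proof}

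\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\ge2$, Lemma~\ref{lem:constant} shows that all nonzero $T(x)$ have the same rank $r\ge1$. We finish with the usual Chern class argument for spaces of constant rank; compare \cite{Westwick}.

On $\mathbb P^{d-1}$, the map $T$ defines a bundle map $\mathcal O(-1)^n\to\mathcal O^n$. Its kernel $\mathcal K$, image $\mathcal I$, and cokernel $\mathcal Q$ are vector bundles of ranks $n-r$, $r$, and $n-r$. In the cohomology ring $\mathbb Z[t]/(t^d)$,
\[
 c(\mathcal I)c(\mathcal Q)=1,\qquad c(\mathcal K)c(\mathcal I)=(1-t)^n .
\]
Suppose that $d>n$. Both products have degree at most $n$, so these identities hold in $\mathbb Z[t]$. The first gives $c(\mathcal I)=1$. The second then gives $c(\mathcal K)$ degree $n$, although $\mathcal K$ has rank $n-r<n$. Hence $d\le n$.
\end{proof}

\section{Consequences for Problem 3.1 in \cite{CPS}}

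For $m\ge2$, let $\nu_p(m,\eps)$ be the least $n$ such that $\Sp_2^m$ embeds complex-linearly into $\Sp_p^n$ with distortion at most $1+\eps$. The row embedding gives $\nu_p(m,\eps)\le m^2$.

\begin{corollary}\label{cor:answers}
Let $m\ge2$, $0<p<\infty$, $p\ne2$, and $0<\eps\le1$.
\begin{enumerate}
\item If $p$ is an even integer, then $m^2/\sqrt{p-2}\le\nu_p(m,0)\le m^2$. If also $p>m^{12}$, then $\nu_p(m,0)=m^2$.
\item One has $\nu_p(m,\eps)\ge c_p\min\{m^2,\ m\,\eps^{-\theta_p/2}\}$. In particular, $\nu_p(m,\eps)$ has order $m^2$ when $\eps\le m^{-2/\theta_p}$.
\item Up to absolute multiplicative constants,
\[
 \nu_4(m,\eps)\asymp\min\Bigl\{m^2,\ \frac m\eps+\frac{m^{4/3}}{\eps^{1/3}}\Bigr\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The inequality $\nu_p(m,\eps)\le n$ is equivalent to $m^2\le h_p(n,\eps)$. Apply Theorems~\ref{thm:main}, \ref{thm:stable}, and \ref{thm:four}, respectively.
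\end{proof}

Together with the classification in \cite{XZL}, this settles the finite-dimensional embedding problem for finite $p\ne q$ up to a constant in the size of the target. The only possible source exponent is $q=2$, and for every $p\ne2$ the least target size is of order $m^2$. For even $p$, an affirmative instance of Problem~3.1(i) would have to satisfy $m^2/\sqrt{p-2}\le n<m^2$ and $p\le n^6$. Whether such an instance exists remains open.

\end{document}
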